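\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On ranks and cranks of partitions modulo $M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(a,M;n)$ and $C(b,M;n)$ count the partitions of $n$ with rank $a$ and with crank $b$ modulo $M$. Mortenson determined the deviations of these numbers from $p(n)/M$ for $M=4$ and $8$, and deduced Lewis's conjectured rank-crank inequalities modulo $8$. We expand both deviations uniformly in $M$ and prove rank-crank inequalities for $M=11$ and all $M\ge13$ at once, with constants independent of $M$. Every diagonal of the table $N(a,M;n)-C(b,M;n)$ changes sign at most once, and an elliptic function locates the change to within a bounded number of entries. This set of moduli cannot be enlarged. We also determine the eventual signs of the whole table, and show that they settle at $n\sim M^4\log^2M/(96\pi^2)$. For all large $M$ we obtain inequalities, such as $N(0,M;n)\ge C(0,M;n)$, which hold for every $n\ge2$.
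\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

We write $(q)_\infty:=\prod_{i\ge1}(1-q^i)$, and $\|u\|$ for the distance from $u$ to $\mathbb Z$. For $n\ge2$ and a modulus $M$ put
\[
\nu:=n-\frac1{24},\quad \beta:=\frac{\pi}{\sqrt{6\nu}},\quad X:=2\beta\nu=\frac{\pi^2}{3\beta},\quad L:=\beta M,\quad \rho:=\frac{6X}{M}=\frac{2\pi^2}{L}.
\]
Thus $X\asymp\sqrt n$. For $M\ge11$ put
\[
\lambda_3:=1-\frac6M,\quad \lambda_1:=\sqrt{1-\frac{12}{M}+\frac{12}{M^2}},\quad
\kappa:=X(\lambda_3-\lambda_1)=\frac{2\rho^2}{3X(\lambda_3+\lambda_1)}.
\]
The subscript $\ell=3$ refers to ranks and $\ell=1$ to cranks. For any $\rho>0$ let
\[
\Psi_\rho(\theta):=\sum_{j\ge1}h_j\cos j\theta,\qquad h_j:=\frac{j\sinh\rho}{\sinh j\rho}\le je^{-(j-1)\rho}.
\]
Implied constants are absolute, and $c$ denotes a positive absolute constant which may change from line to line.

\section{Introduction}

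Let $p(n)$ be the number of partitions of $n$. Let $N(m,n)$ be the number of these with Dyson rank $m$, and $C(m,n)$ the number with Andrews--Garvan crank $m$. Summing over $m\equiv a\pmod M$ gives $N(a,M;n)$ and $C(a,M;n)$. Both are even in $a$, so all comparisons between them are recorded in the table
\[
T(a,b):=N(a,M;n)-C(b,M;n),\qquad 0\le a,b\le M/2.
\]
A \emph{diagonal} of the table is the set of entries with a given value of $b-a$.

For $M=4$ and $8$, Mortenson \cite{Mo} dissected the deviations
\[
\sum_{n}\Big(N(a,M;n)-\frac{p(n)}M\Big)q^n\quad\text{and}\quad\sum_{n}\Big(C(a,M;n)-\frac{p(n)}M\Big)q^n
\]
into theta quotients and mock theta functions. His dissections give the identities of Lewis and Santa-Gadea \cite{LSG}. Together with a computation of Garvan they also give the thirty-seven inequalities which Lewis \cite{Le} had conjectured for the table modulo $8$. Here are three of them.

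\begin{theorem}[\cite{Mo}]\label{thm:mort}
For $n\ge2$ we have
\begin{align*}
N(0,8;4n+1)&\ge C(0,8;4n+1),\\
N(0,8;4n+2)&\le C(0,8;4n+2),\\
N(0,8;4n+3)&\ge C(0,8;4n+3).
\end{align*}
\end{theorem}

Later work has treated one modulus at a time. Borozenets \cite{Bo} carried the method to $M=11$, and Bringmann and Pandey \cite{BP} proved inequalities that he conjectured. He \cite{He} treats cranks modulo $15$ and surveys results of Aygin--Chan, Fan--Xia--Zhao and Yao for other small moduli. For a fixed odd $M$ there are asymptotic formulas of Bringmann \cite{Br} for ranks and Zapata Rol\'on \cite{Za} for cranks. Once $n$ exceeds a bound depending on $M$, they show that $N(a,M;n)$ decreases in $a$ for odd $M\ge11$ \cite{BK}, and that $C(a,M;n)$ does so for odd $M\ge13$ \cite{Za}. At the other extreme $M>2n$, where nothing is reduced, Liu and Zhou \cite{LZ} proved unimodality for large $n$; see also \cite{BMR,JZ}. They also showed that $N(m,n)-C(m,n)$ changes sign at $m=\beta^{-1}\log(2+\sqrt3)+O(1)$.

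We treat all moduli together. We begin with the deviations. For $0<u\le1/8$ let
\begin{equation}\label{eq:G}
G_\ell(u):=\sqrt{\frac2\nu}\,\sin\pi u\sum_{r}\exp\Big(X\sqrt{1-12ru+12\ell u^2}\Big),
\end{equation}
where $r$ runs over the positive odd integers for which the radicand is positive. For $1/8<u\le1/2$ let $G_\ell(u):=0$.

\begin{theorem}\label{thm:dev}
Uniformly in $a$ and $M$ we have
\begin{align*}
N(a,M;n)-\frac{p(n)}M&=\frac2M\sum_{1\le j\le M/8}G_3\Big(\frac jM\Big)\cos\frac{2\pi aj}{M}+O(ne^{X/2}),\\
C(a,M;n)-\frac{p(n)}M&=\frac2M\sum_{1\le j\le M/8}G_1\Big(\frac jM\Big)\cos\frac{2\pi aj}{M}+O(ne^{X/2}).
\end{align*}
\end{theorem}

This expansion is not an exact dissection, but it serves the same purpose. The next two theorems are our main results.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $M=11$ or $M\ge13$, let $0\le a,b\le M/2$, and let $n\ge\max(a,b)+K$.
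\begin{itemize}
\item[(i)] If $a<b$, then $N(a,M;n)>N(b,M;n)$. If also $M\ne11,14$, then $C(a,M;n)>C(b,M;n)$.
\item[(ii)] We have $N(0,M;n)>C(0,M;n)$. We have $N(a,M;n)<C(a,M;n)$ if $a>M/4$, and also if $a=M/4\ge7$.
\item[(iii)] Let $a,b\ge1$, and if $b=a+1$ suppose that $n\ge\frac23M+K$. Then $T(a,b)\ge0$ implies $T(a-1,b-1)>0$.
\end{itemize}
\end{theorem}

The hypotheses are sharp in the following sense. For every other $M\ge2$, part (ii) fails for infinitely many $n$. So does the crank half of (i) for $M=11$ and $14$. The constant $\frac23$ cannot be lowered.

By (iii), the sign changes at most once on each diagonal $b-a=d$. To say where, put $\gamma_d:=0$ for $d\le0$, $\gamma_1:=2/3$, and $\gamma_d:=1/2$ for $d\ge2$. For $|d|<M/2$ define
\begin{align*}
\rho_d&:=\rho,&\Delta_d&:=\tan(\pi d/M)\coth(\kappa/2),&&\text{if }M\le\sqrt n,\\
\rho_d&:=\frac{2\pi}{M}\sqrt{6(\nu-\gamma_dM)},&\Delta_d&:=\pi d/\rho_d,&&\text{if }M>\sqrt n.
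\end{align*}
By Lemma \ref{lem:elliptic}, the function $\Psi_{\rho_d}''+\Delta_d\Psi_{\rho_d}'$ has exactly one zero $\theta_d$ in $(0,\pi)$.

\begin{theorem}\label{thm:loc}
There is an absolute constant $K$ with the following property. Let $M=11$ or $M\ge13$, let $0\le a,b\le M/2$ and $d=b-a$ with $|d|<M/2$, and let $n\ge\max(a,b,\gamma_dM)+K$. Then
\begin{align*}
N(a,M;n)&>C(b,M;n)\quad\text{if }a+b<M\theta_d/\pi-K,\\
N(a,M;n)&<C(b,M;n)\quad\text{if }a+b>M\theta_d/\pi+K.
\end{align*}
\end{theorem}

On the main diagonal the change is at $a\sim M/4$ when $M\to\infty$ with $M=o(\sqrt n)$. It is asymptotic to the point of Liu and Zhou when $M/\sqrt n\to\infty$.

For fixed $M$ we can give every sign, and say when the signs settle. Put
\[
\mu_M:=\frac{\cos(\pi/M)}{\sin(\pi/2M)}\ \text{ if }M\equiv3\!\!\pmod4,\qquad
\mu_M:=\frac{1}{\sin(\pi\gcd(4,M)/2M)}\ \text{ otherwise}.
\]

\begin{theorem}\label{thm:table}
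Let $M=11$ or $M\ge13$. For all sufficiently large $n$,
\begin{equation}\label{eq:table}
\sgn T(a,b)=\begin{cases}
\sgn(M-4a),&4a\ne M,\\
\sgn(4b-M),&4a=M\ne4b,\\
-1,&4a=4b=M\ge28,\\
(-1)^{n+a+1},&4a=4b=M\in\{16,20,24\}.
\end{cases}
\end{equation}
Let $n(M)$ be the least integer such that \eqref{eq:table} holds for the whole table whenever $n\ge n(M)$. Then, as $M\to\infty$,
\[
n(M)=\frac{3}{2\pi^2}\Big(\frac{\log\mu_M}{\lambda_3-\lambda_1}\Big)^2+O(1)\sim\frac{M^4\log^2M}{96\pi^2}.
\]
\end{theorem}

For odd $M$, the signs \eqref{eq:table} themselves can also be read off from \cite{Br,Za}.

Since $K$ does not depend on $M$, we can remove the lower bound on $n$ for large moduli. Part (a) below is a version modulo $M$ of a theorem of Chen, Ji and Zang \cite{CJZ}, which its proof uses.

\begin{corollary}\label{cor:alln}
There is an absolute constant $M_0$ such that the following hold for all $M\ge M_0$ and all $n\ge2$.
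\begin{itemize}
\item[(a)] For $0\le m<M/2$ we have $\sum_{|a|\le m}N(a,M;n)\ge\sum_{|a|\le m}C(a,M;n)$, unless $M=2m+2=2n-2$. In particular $N(0,M;n)\ge C(0,M;n)$.
\item[(b)] For $M/4\le a\le M/2$ we have $N(a,M;n)\le C(a,M;n)$, unless $n=a+1$ or $n=M-a+1$.
\end{itemize}
\end{corollary}

We have not computed $K$ or $M_0$. Small exceptions do occur; for example $N(0,14;14)=11$ and $C(0,14;14)=13$.

Section \ref{sec:prelim} collects the tools, and Section \ref{sec:dev} proves Theorem \ref{thm:dev}. Theorems \ref{thm:main} and \ref{thm:loc} are proved for bounded $L$ in Section \ref{sec:small} and for large $L$ in Section \ref{sec:large}. Section \ref{sec:sharp} deals with sharpness. The last two sections prove Theorem \ref{thm:table} and Corollary \ref{cor:alln}.

\section{Preliminaries}\label{sec:prelim}

Write $\langle Q\rangle$ for the coefficient of $q^n$ in $Q/(q)_\infty$. For $m\ge0$ and $n\ge2$ we have \cite{ASD,AG,Ga}
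\begin{equation}\label{eq:gen}
\begin{split}
C(\pm m,n)&=\sum_{r\ge1}(-1)^{r-1}\big\langle q^{rm+r(r-1)/2}(1-q^r)\big\rangle,\\
N(\pm m,n)&=\sum_{r\ge1}(-1)^{r-1}\big\langle q^{rm+r(r-1)/2+r^2}(1-q^r)\big\rangle.
\end{split}
\end{equation}
Let $\zeta=e^{2\pi iu}$, and put $F_1(u):=\sum_mC(m,n)\zeta^m$, $F_3(u):=\sum_mN(m,n)\zeta^m$ and $F_\pm:=F_3\pm F_1$. An equivalent form of \eqref{eq:gen} is
\begin{equation}\label{eq:lambert}
F_\ell(u)=\langle\Lambda\rangle,\qquad \Lambda:=(1-\zeta)\sum_{r\in\mathbb Z}\frac{(-1)^rq^{(\ell r^2+r)/2}}{1-\zeta q^r}.
\end{equation}
Let $\sum'$ denote a sum over $1\le j\le M/2$ in which a term with $j=M/2$ is halved. Then
\begin{equation}\label{eq:fourier}
N(a,M;n)-\frac{p(n)}M=\frac2M{\sum}'F_3\Big(\frac jM\Big)\cos\frac{2\pi aj}M,
\end{equation}
and the same holds for cranks with $F_1$.

Let $p_k(m)$ be the coefficient of $q^m$ in $(1-q)^k/(q)_\infty$. Differencing the Hardy--Ramanujan formula \cite{HR} gives, for $k=2,3$ and certain $c_k>0$,
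\begin{equation}\label{eq:pk}
p_k(m)=c_k\,\omega_k(m)\big(1+O(m^{-1/2})\big),\qquad \omega_k(m):=(m+1)^{-1-k/2}e^{\pi\sqrt{2m/3}}.
\end{equation}
We set $\omega_k(m):=0$ for $m<0$. Since $\omega_k(m)e^{-\pi\sqrt{m/6}}$ is eventually increasing, we have
\begin{equation}\label{eq:decay}
\omega_k(m-j)\ll\omega_k(m)\exp\Big(-\frac{\pi j}{2\sqrt{6m'}}\Big)\qquad(j\ge0,\ m\le m',\ m'>0).
\end{equation}

We will also use the periodization of Dyson's $\operatorname{sech}^2$ law,
\[
\Phi_L(x):=\sum_{k\in\mathbb Z}\Phi_\infty(x+kL),\qquad\Phi_\infty(x):=\frac{1}{4\cosh^2(x/2)}.
\]
Since $\int\Phi_\infty(x)e^{itx}\,dx=\pi t/\sinh\pi t$, Poisson summation gives, for $\rho L=2\pi^2$,
\begin{equation}\label{eq:poisson}
L\,\Phi_L\Big(\frac{L\theta}{2\pi}\Big)=\sum_{j\in\mathbb Z}\frac{j\rho}{\sinh j\rho}\cos j\theta=1+\frac{2\rho}{\sinh\rho}\Psi_\rho(\theta).
\end{equation}

\begin{lemma}\label{lem:elliptic}
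On $(0,\pi)$ we have $\Psi_\rho'<0$, and $\Psi_\rho''/\Psi_\rho'$ decreases strictly from $+\infty$ to $-\infty$. For fixed $\rho_0>0$ we have, uniformly for $\rho\ge\rho_0$ and $0\le\theta\le\pi$,
\begin{equation}\label{eq:Psi}
-\Psi_\rho'\asymp\sin\theta,\qquad (\Psi_\rho'')^2-\Psi_\rho'\Psi_\rho'''\gg1.
\end{equation}
For fixed $\xi>0$ we have, uniformly for $L\ge4(\xi+2)$ and $0\le x\le\xi+2$,
\begin{equation}\label{eq:Phi}
-\Phi_L'\asymp x,\qquad (\Phi_L'')^2-\Phi_L'\Phi_L'''\gg1.
\end{equation}
\end{lemma}

The constants here depend on $\rho_0$ and $\xi$, which will be absolute.

\begin{proof}
Let $\wp$ be the Weierstrass function with periods $L$ and $2\pi i$. Comparing poles shows that $\Phi_L(x)+\wp(x+\pi i)$ is constant. The lattice is rectangular, so $\wp(x+\pi i)$ increases from $e_3$ to $e_2$ on $[0,L/2]$. Its derivative has simple zeros at the two ends and no others, and $\wp\ge e_1>e_2$ on the real axis. The duplication formula reads $(\wp''/\wp')'(y)=4\wp(y)-4\wp(2y)$. Hence
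\[
(\Phi_L''/\Phi_L')'(x)=4\wp(x+\pi i)-4\wp(2x)<0\qquad(0<x<L/2).
\]
So $(\Phi_L'')^2-\Phi_L'\Phi_L'''>0$ on the closed interval $[0,L/2]$, and \eqref{eq:poisson} transfers these facts to $\Psi_\rho$. The same inequalities hold for the limit $\Psi_\infty=\cos\theta$, and for $\Phi_\infty$, where $\Phi_\infty''/\Phi_\infty'=(2-\cosh x)/\sinh x$. The uniform bounds follow from the compactness of $[\rho_0,\infty]$ and $[4(\xi+2),\infty]$.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $A_0,B_0,A,B$ be real $C^1$ functions on an interval, with $B_0,B\ge0$. Suppose that $A_0,B_0$ and their derivatives are $O(1)$, and that $A_0B_0'-A_0'B_0\gg1$. Suppose that $A-A_0$, $B-B_0$ and their derivatives are $O(1/X)$. Then, for large $X$ and any real $\Delta$, the function $A+\Delta B$ is positive to the left of any point at which it is nonnegative. If $\Delta=\Delta^*(1+O(1/X))$ and $A_0+\Delta^*B_0$ vanishes at $x^*$, then $A+\Delta B$ has the sign of $x^*-x$ unless $x-x^*=O(1/X)$.
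\end{lemma}

\begin{proof}
We have $|A_0+iB_0|\asymp1$. The arguments $\alpha_0,\alpha\in[0,\pi]$ of $A_0+iB_0$ and $A+iB$ therefore satisfy $\alpha_0',\alpha'\asymp1$ and $\alpha=\alpha_0+O(1/X)$. Now $A+\Delta B$ has the sign of $\pi/2+\arctan\Delta-\alpha$, and $\arctan\Delta=\arctan\Delta^*+O(1/X)$.
\end{proof}

\section{Proof of Theorem \ref{thm:dev}}\label{sec:dev}

Inserting the following proposition into \eqref{eq:fourier} proves Theorem \ref{thm:dev}. Its main term consists of the terms of \cite{Br,Za} that come from $q=1$. What we need in addition is uniformity in the real variable $u$.

\begin{proposition}\label{prop:F}
For $0<u\le1/2$ we have $F_\ell(u)=G_\ell(u)+O(X^2e^{X/2})$. If $\|2u\|\ge1/14$, the error is $O(X^2e^{13X/36})$.
\end{proposition}

\begin{proof}
We apply Cauchy's formula to \eqref{eq:lambert} on $|q|=e^{-\beta/2}$. There $|q^{-n}|\ll e^{X/4}$, and trivially $\Lambda\ll X^2$. Since $\frac14+\frac19=\frac{13}{36}$, any part of $\Lambda/(q)_\infty$ that is $O(X^2e^{X/9})$ may be discarded.

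Write $q=e^{2\pi i\tau}$. The modular invariance of $(\im\tau)^{1/4}|\eta(\tau)|$ gives
\begin{equation}\label{eq:eta}
\frac1{(q)_\infty}\ll\exp\Big(X\max_{\gcd(h,k)=1}\frac{(\im\tau)^2}{|k\tau-h|^2}\Big).
\end{equation}
This is $O(e^{X/9})$ outside the two arcs $q=\pm e^{-z}$ with $\re z=\beta/2$ and $|\im z|\le3\beta/2$. On these arcs put $w:=2\pi^2/z$, so that $X\le\re w\le12X$. Let $k=1$ on the arc at $1$ and $k=2$ on the arc at $-1$. Then \eqref{eq:eta} reads $1/(q)_\infty\ll e^{\re w/(12k^2)}$.

For $\epsilon\in\{0,1\}$ and $u\notin\mathbb Z$ put
\[
S_{k,\epsilon}(u):=\sum_{r\equiv\epsilon\ (\mathrm{mod}\ k)}\frac{(-1)^{(r-\epsilon)/k}e^{-\ell zr^2/2}}{\sin(\pi u+irz/2)}.
\]
At $q=e^{-z}$ we have $\Lambda=\sin(\pi u)S_{1,0}(u)$. The sign $(-1)^{r+(\ell r^2+r)/2}$ is reversed by $r\mapsto r+2$. So at $q=-e^{-z}$, for $u\ne1/2$, the series $\Lambda$ is a combination of $S_{2,0}(u)$ and $S_{2,1}(u+\frac12)$ with bounded coefficients.

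We evaluate these sums by residues, in the manner of Watson \cite{Wa}. Fix a small $v_0>0$ such that $\pm v_0$ stay a fixed distance from $u+\mathbb Z$. Integrate
\[
g(v):=\frac{e^{\ell wv^2}}{\sin\pi(u-v)\,\sinh\big((wv+\pi i\epsilon)/k\big)}
\]
around the strip between the lines $v=\pm v_0+izt$, $t\in\mathbb R$. The poles $v=-irz/2\pi$ have total residue $(k/w)S_{k,\epsilon}(u)$. The other poles in the strip are the $v\in u+\mathbb Z$ with $|v|<v_0$. On the two lines we have
\[
\re(wv)=\pm v_0\re w,\qquad\re(wv^2)=v_0^2\re w-\pi^2\beta t^2.
\]
Also $|\sin\pi(u-v)|\gg1$ there, since the lines meet the real axis at an angle of at least $\arctan\frac13$. Hence the line integrals contribute to $S_{k,\epsilon}(u)/(q)_\infty$ at most
\begin{equation}\label{eq:lines}
O\Big(X\exp\Big(\frac{\re w}{12}\Big(\frac1k-6v_0\Big)^2\Big)\Big).
\end{equation}

The arc at $-1$ always contributes $O(X^2e^{X/2})$, by the trivial bound for $\Lambda$. If $\|2u\|\ge1/14$, take $v_0=1/36$. No pole of the second kind lies in the strip, and \eqref{eq:lines} is $O(Xe^{X/9})$. So in this case the arc may be discarded.

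On the arc at $1$, take $v_0=1/9$ if $u>1/8$ and $v_0=1/7$ if $u\le1/8$. Again \eqref{eq:lines} is $O(Xe^{X/9})$, which finishes the case $u>1/8$. For $u\le1/8$, the pole $v=u$ contributes $we^{\ell wu^2}/(\pi\sinh wu)$ to $S_{1,0}(u)$. We expand $1/\sinh wu$ as a geometric series and use $1/(q)_\infty=\sqrt{z/2\pi}\,e^{w/12-z/24}+O(1)$. What remains of $F_\ell(u)$ is
\[
2\sin\pi u\sum_{r\ge1\text{ odd}}\frac1{2\pi i}\int_{\beta(1-3i)/2}^{\beta(1+3i)/2}\sqrt{\frac{2\pi}z}\,e^{y_rw/12+\nu z}\,dz,\qquad y_r:=1-12ru+12\ell u^2.
\]
The terms with $y_r\le0$ are bounded by a geometric series and total $O(e^{X/4})$. There are $O(1/u)$ other terms, and they have $0<y_r\le1$. In these we complete the path to a Hankel contour by two horizontal rays. On the rays $\re w/12\le X/10$, so the total cost is $O(e^{X/4+X/10})$. Expanding $e^{y_rw/12}$ and applying Hankel's formula for $1/\Gamma$ gives
\[
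\frac1{2\pi i}\int\sqrt{\frac{2\pi}z}\,e^{y_rw/12+\nu z}\,dz=\sqrt{\frac2\nu}\cosh(X\sqrt{y_r}).
\]
The resulting sum is $G_\ell(u)+O(1)$.
\end{proof}

\begin{corollary}\label{cor:F}
Put $s:=6Xu$ and $P:=e^X/(4\sqrt3\,\nu)$. For $0\le u\le1/2$ we have
\begin{equation}\label{eq:crude}
F_\ell(u)\ll X^2e^{X-s/6}.
\end{equation}
For $0\le s\le X^{1/4}$ we have
\begin{align}
F_\ell(u)&=P\Big(\frac{s}{\sinh s}+O\Big(\frac{(1+s)^3e^{-s}}X\Big)\Big),\label{eq:near}\\
F_-(u)&=\frac{P}{3X}\Big(\frac{s^3}{\sinh s}+O\Big(\frac{(1+s)^5e^{-s}}X\Big)\Big).\label{eq:neardiff}
\end{align}
If $1\ll\rho\le X^{1/4}$, then
\begin{equation}\label{eq:kappa}
\log\big(F_3(1/M)/F_1(1/M)\big)=\kappa\big(1+O(1/X)\big).
\end{equation}
\end{corollary}

\begin{proof}
The case $u=0$ follows by continuity. Every square root in \eqref{eq:G} is at most $1-6u$, which gives \eqref{eq:crude}.

Now let $s\le X^{1/4}$. The radicands are $y_{\ell,r}=1-2rs/X+\ell s^2/(3X^2)$, so $X\sqrt{y_{\ell,r}}\le X-rs+1$. The terms with $rs>X^{1/3}$ and the error of Proposition \ref{prop:F} thus contribute $O(e^{X-X^{1/3}})$, which is negligible. For the other terms,
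\[
X\sqrt{y_{\ell,r}}=X-rs+O\Big(\frac{r^2s^2}X\Big),\quad
\kappa_r:=X(\sqrt{y_{3,r}}-\sqrt{y_{1,r}})=\frac{s^2}{3X}\Big(1+O\Big(\frac{rs}X\Big)\Big).
\]
We have $\sqrt{2/\nu}\,\pi ue^X=2sP$ and $\sum_{r\ge1}s(1+rs)^2e^{-rs}\ll(1+s)^3e^{-s}$. Summing over odd $r$ gives \eqref{eq:near} and \eqref{eq:neardiff}.

Finally, let $u=1/M$, so that $s=\rho$ and $\kappa_1=\kappa\gg1/X$. Up to a negligible error, $F_3/F_1$ is a mean of the numbers $e^{\kappa_r}$ with weights $O(e^{-(r-1)\rho})$. For $r\ge3$ we have $\kappa_r-\kappa\ll\kappa r\rho/X$. This gives \eqref{eq:kappa}.
\end{proof}

\section{On moduli of size at most $\sqrt n$}\label{sec:small}

Let $L_0$ be the absolute constant chosen in Section \ref{sec:large}. In this section $L\le L_0$ and $n$ is large. Thus $\rho\ge\rho_0:=2\pi^2/L_0$ and $M\ll X$. We write $\Psi=\Psi_\rho$ and
\[
\chi:=\tanh(\kappa/2),\qquad\Gamma_\ell:=\sqrt{2/\nu}\,\sin(\pi/M)e^{X\lambda_\ell},\qquad E:=X^4e^{-c\rho}.
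\]
Note that $\Gamma_3=e^\kappa\Gamma_1$ and $\kappa\asymp\rho^2/X$.

\begin{proposition}\label{prop:ratio}
Let $M$ be $11$, $13$, $14$, or any real number at least $15$. Let $1\le j\le M/2$, and exclude $\ell=1$ when $M=11$ or $14$. Then
\begin{equation}\label{eq:first}
F_\ell(1/M)=\Gamma_\ell(1+O(E)),\qquad F_\ell(j/M)=O(\Gamma_\ell E)\quad(j\ge2).
\end{equation}
In the excluded cases, $\Gamma_1$ and all $F_1(j/M)$ are $O(\Gamma_3E)$. Moreover, for $F=F_\ell$ and $F=F_+$ we have $F(1/M)>0$, and
\begin{gather}
\frac{F(j/M)}{F(1/M)}=h_j+O\Big(\frac1{j^4X}\Big),\qquad
\frac{F_-(j/M)}{F_-(1/M)}=j^2h_j+O\Big(\frac1{j^4X}\Big),\label{eq:ratio}\\
\chi':=\frac{F_-(1/M)}{F_+(1/M)}=\chi\big(1+O(1/X)\big).\label{eq:chi}
\end{gather}
\end{proposition}

\begin{proof}
Every radicand in $G_\ell(j/M)$ with $(r,j)\ne(1,1)$ is at most $\lambda_\ell^2-3/M$. We have $\lambda_\ell\ge\frac12+c$ for $M\ge15$, and $\lambda_3=4/7$ for $M=14$. For $M=11$ and $13$ the smaller error of Proposition \ref{prop:F} applies, and the relevant values $5/11$, $7/13$, $5/13$ of $\lambda_\ell$ all exceed $13/36$. This proves \eqref{eq:first} and the statement about the excluded cases.

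If $\rho\ge\log^2X$, then $E\ll X^{-10}$. Since $j\ll X$ and $\kappa\gg1/X$, the remaining claims follow from those just proved. If $\rho<\log^2X$, then \eqref{eq:chi} follows from \eqref{eq:kappa}. For $j\ge2$ and $j\rho\le X^{1/4}$, formulas \eqref{eq:near} and \eqref{eq:neardiff} give \eqref{eq:ratio} with error $O(j^5\rho^2e^{-(j-1)\rho}/X)$, which is small enough. For $j\rho>X^{1/4}$ we use \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:loc} for $L\le L_0$]
For $F$ as in Proposition \ref{prop:ratio}, put
\[
\Psi_F(\theta):={\sum}'\frac{F(j/M)}{F(1/M)}\cos j\theta.
\]
By \eqref{eq:ratio} and \eqref{eq:Psi} we have, on $[0,\pi]$,
\begin{equation}\label{eq:mono}
-\Psi_F'=-\Psi'+O(X^{-1}\sin\theta)\gg\sin\theta.
\end{equation}
With \eqref{eq:fourier}, this proves (i).

Fix a diagonal, and put $\delta:=\pi(b-a)/M$ and $\theta:=\pi(a+b)/M$. The entries of the diagonal have $\theta\in I:=[|\delta|,\pi-|\delta|]$. By \eqref{eq:fourier},
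\[
\frac{M\,T(a,b)}{2F_+(1/M)}=\chi'A(\theta)+\sin\delta\,B(\theta),
\]
where
\[
A:={\sum}'\frac{F_-(j/M)}{F_-(1/M)}\cos j\delta\cos j\theta,\qquad
B:={\sum}'\frac{F_+(j/M)}{F_+(1/M)}\,\frac{\sin j\delta}{\sin\delta}\sin j\theta.
\]
At $\delta=0$ we read $\sin j\delta/\sin\delta$ as $j$. We compare this with
\[
Z(\theta):=-\chi\cos\delta\,\Psi''(\theta)-\sin\delta\,\Psi'(\theta).
\]
If $M\le\sqrt n$ and $|\delta|<\pi/2$, then $Z$ has the sign of $\theta_d-\theta$. Let $K_1$ be a large constant.

\emph{Case 1: $\sin^2\delta\ge K_1\chi$.} We have $2\sin\delta\,B(\theta)=\Psi_{F_+}(\theta-\delta)-\Psi_{F_+}(\theta+\delta)$. So \eqref{eq:mono} gives $B\gg\sin\theta\ge|\sin\delta|$ on $I$. Since $A\ll1$, every entry has the sign of $\delta$. For the same reason, so does $Z$ on $I$.

In the other two cases $\delta^2\ll\chi\ll\rho^2/X$. Hence $j^4h_j\delta^2\ll j^{-4}/X$ for $j\ge2$, and \eqref{eq:ratio} gives
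\begin{equation}\label{eq:AB}
A=-\cos\delta\,\Psi''+O(1/X),\qquad B=-\Psi'+O(1/X),
\end{equation}
with the same errors for the first derivatives. Both $B$ and $\Psi'$ vanish at $0$ and $\pi$, so $B\gg\sin\theta$ on $[0,\pi]$.

\emph{Case 2: $\sin^2\delta<K_1\chi$ and $|\delta|>\pi/3$.} Here $\rho\gg\sqrt X$, so $-\Psi''=\cos\theta+o(1)$ and $-\Psi'=\sin\theta+o(1)$. On $I$ we get $|\chi'A|\le\frac14+o(1)$ and $|\sin\delta|B\ge\frac34-o(1)$. Again every entry has the sign of $\delta$, and so does $Z$ on $I$.

\emph{Case 3: $\sin^2\delta<K_1\chi$ and $|\delta|\le\pi/3$.} Apply Lemma \ref{lem:rotate} on $[0,\pi]$ to the pairs $(-\Psi'',-\Psi')$ and $(A/\cos\delta,B)$, with $\Delta^*=\tan\delta/\chi$ and $\Delta=\tan\delta/\chi'$. This gives (iii). It also shows that $T(a,b)$ has the sign of $Z(\theta)$ unless $\theta$ is within $O(1/X)$ of the zero of $Z$. That is an error $O(M/X)=O(1)$ in $a+b$.

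We have proved (iii), and Theorem \ref{thm:loc} for $M\le\sqrt n$. If $M>\sqrt n$, then $\rho\asymp1$ and $\chi=(\rho/M)(1+O(1/X))$. Hence
\[
\rho_d=\rho\big(1+O(1/X)\big),\qquad\Delta_d=(\delta/\chi)\big(1+O(1/X)\big).
\]
Case 2 does not arise, and in Case 3 we have $\delta=(1+O(1/X))\tan\delta$. So the same arguments apply with $-\Psi_{\rho_d}''-\Delta_d\Psi_{\rho_d}'$ in place of $Z$.

It remains to prove (ii). Take $\delta=0$. Then $A(0)>0$ by \eqref{eq:AB}. If $M\ge30$, Proposition \ref{prop:ratio} with $M/2$ in place of $M$ gives
\[
F_-(1/M)A(\pi/2)=F_-(2/M)\big(-\Psi_{2\rho}''(\pi)+O(1/X)\big)<0.
\]
So $A<0$ on $[\pi/2,\pi]$, by Lemma \ref{lem:rotate}. If $M<30$, then \eqref{eq:first} gives $\frac M2T(a,a)=\Gamma_3(\cos(2\pi a/M)+o(1))$, which settles $a>M/4$. Finally, for $4\mid M$ symmetry gives
\begin{equation}\label{eq:half}
2N(M/4,M;n)=N(M/4,M/2;n),\quad 2C(M/4,M;n)=C(M/4,M/2;n).
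\end{equation}
This reduces the case $(a,M)=(7,28)$ to the case $(7,14)$.
\end{proof}

\section{On larger moduli}\label{sec:large}

In this section $L>L_0$ and $n$ is large. We first choose a constant $\xi$ in Lemma \ref{lem:tail}. We then take $L_0\ge4(\xi+2)$ sufficiently large, and choose $K$ last.

\subsection{Residues far from zero}
For $m\ge0$ put
\[
t_{2m}:=C(m,n)-C(m+1,n),\quad t_{2m+1}:=N(m,n)-N(m+1,n),
\]
and let $\sigma_i:=t_i-t_{i+1}$. Define the \emph{depth} of $\sigma_{2m}$ to be $n-m$, and that of $\sigma_{2m+1}$ to be $n-2m-3$.

\begin{lemma}\label{lem:tail}
There is a constant $\xi\ge2$ with the following property. Let $m\ge\xi/\beta$, let $\sigma$ be $\sigma_{2m}$ or $\sigma_{2m+1}$, and let $D$ be its depth. Then $|\sigma|\ll\omega_3(D)$. If $D$ exceeds an absolute constant, then $\sigma\ge c\,\omega_3(D)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gen},
\begin{align*}
\sigma_{2m}&=\sum_{r\ge1}(-1)^{r-1}\big\langle q^{rm+r(r-1)/2}(1-q^r)^2(1-q^{r^2})\big\rangle,\\
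\sigma_{2m+1}&=\sum_{r\ge2}(-1)^{r}\big\langle q^{rm+r(r+1)/2}(1-q^r)^2(1-q^{r^2-r})\big\rangle.
\end{align*}
The first terms are $p_3(D)$ and $\sum_{i=0}^3\binom3ip_3(D-i)$ respectively. By \eqref{eq:pk} they satisfy both bounds. Let $r_0\in\{1,2\}$ be the first index. Up to sign, the $r$th term is a sum of at most $r^4$ values of $p_3$ at arguments not exceeding $D-(r-r_0)m$. By \eqref{eq:decay}, the later terms total
\[
O\Big(\omega_3(D)\sum_{r>r_0}r^4e^{-(r-r_0)\xi/3}\Big).
\]
This is small enough when $\xi$ is large.
\end{proof}

It follows that only $O(1)$ of these $\sigma_i$ are negative, and that those are $O(1)$. So \emph{a sum of distinct such $\sigma_i$ is positive as soon as it contains a term of large depth.}

\begin{proof}[Proof of Theorem \ref{thm:main} for residues at least $\xi/\beta$]
Let $\xi/\beta\le a\le M/2-1$. Then
\[
N(a,M;n)-N(a+1,M;n)=\sum_{k\ge0}\big(t_{2(kM+a)+1}-t_{2(kM+M-a-1)+1}\big).
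\]
This is a sum of distinct $\sigma_i$ containing $\sigma_{2a+2}$. The corresponding sum for cranks contains $\sigma_{2a}$. This proves (i) in the present range.

For $m\ge\xi/\beta$ we have $C(m,n)-N(m,n)=\sum_{i\ge m}\sigma_{2i}\ge c\,\omega_3(n-m)-O(1)$, and the left side vanishes for $m>n$. Summing over a residue class gives $-T(a,a)\ge c\,\omega_3(n-a)-O(1)$ for $\xi/\beta\le a\le M/2$. Together with (i), this shows
\begin{equation}\label{eq:neg}
T(a,b)<0\qquad(\xi/\beta\le b\le a\le n-K).
\end{equation}
Since $M/4\ge\xi/\beta$, we obtain the second half of (ii). We also obtain (iii) for $b\le a$ in the present range.

Now let $\xi/\beta\le a<b\le M/2-1$. Then $T(a,b)-T(a+1,b+1)$ equals
\[
\sum_{k\ge0}\big(t_{2(kM+a)+1}-t_{2(kM+b)}\big)+\sum_{k\ge1}\big(t_{2(kM-b-1)}-t_{2(kM-a-1)+1}\big).
\]
This is again a sum of distinct $\sigma_i$. If $b\ge a+2$, it contains $\sigma_{2a+2}$. If $b=a+1$, it contains $\sigma_{2a+1}$ and $\sigma_{2(M-a-1)}$, whose depths $D$ and $D'$ satisfy
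\[
D+2D'=3n-2M-1\ge3K-1.
\]
In both cases the sum is positive, which proves (iii).
\end{proof}

\subsection{Residues near zero}
Write $\Phi=\Phi_L$, and define
\[
f_\ell(x):=\frac1{LP}\sum_{-M/2<j\le M/2}F_\ell\Big(\frac{|j|}M\Big)\cos\frac{2\pi jx}L.
\]
Then $N(a,M;n)=\beta Pf_3(\beta a)$ and $C(b,M;n)=\beta Pf_1(\beta b)$. Put $f:=(f_3+f_1)/2$ and $g:=(f_3-f_1)/\beta$. We compare these sums term by term with \eqref{eq:poisson}, using Corollary \ref{cor:F} with $s=|j|\rho$. Since $2\pi|j|/L=s/\pi$ and $3X\beta=\pi^2$, we obtain
\begin{equation}\label{eq:fg}
f_\ell=\Phi+O(1/X),\qquad g=-\Phi''+O(1/X).
\end{equation}
The same errors hold for the first two derivatives. They are uniform in $L$, because $L^{-1}\sum_j(1+|j|\rho)^7e^{-|j|\rho/7}\ll1$.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The function $f_\ell'$ is odd. So \eqref{eq:Phi} and \eqref{eq:fg} give $-f_\ell'\gg x$ on $[0,\xi+2]$, which completes (i). They also give $g(0)>0$, which completes (ii).

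For (iii), it remains to compare consecutive entries with $\min(a,b)\le\xi/\beta+1$. Let $d=b-a$ and $d^*:=\lceil K_2\sqrt X\rceil$, where $K_2$ is a large constant. If $d\ge d^*$, then (i) gives
\[
\frac{T(a,b)}{\beta P}\ge f_1(\beta a)-f_1(\beta a+\beta d^*)-O(\beta)\ge c(\beta d^*)^2-O(\beta)>0.
\]
In the same way $T(a,b)<0$ if $d\le-d^*$.

If $|d|<d^*$, put $x:=\beta(a+b)/2$ and $h:=\beta d/2$. Then $x\le\xi+1$ and $h^2\ll1/X$. We have $T(a,b)=\beta^2P\,(A(x)+dB(x))$, where now
\[
A(x):=\frac{g(x-h)+g(x+h)}2,\qquad B(x):=-\frac12\int_{-1}^1f'(x+ht)\,dt.
\]
By \eqref{eq:fg}, the pair $(A,B)$ agrees with $(-\Phi'',-\Phi')$ up to $O(1/X)$, and so do the first derivatives. Since $B$ is odd, $B\gg x$ on $[0,\xi+1]$. Lemma \ref{lem:rotate} on this interval completes (iii).
\end{proof}

\subsection{The change of sign}

\begin{proof}[Proof of Theorem \ref{thm:loc} for $L>L_0$]
Here $M>\sqrt n$. Put
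\[
\gamma:=\gamma_d,\quad\beta':=\frac{\pi}{\sqrt{6(\nu-\gamma M)}},\quad L':=\beta'M\ge L,\quad x:=\frac{\beta'(a+b)}2.
\]
Let $Y_d:=-\Phi_{L'}''-d\,\Phi_{L'}'$. By \eqref{eq:poisson}, its zero in $(0,L'/2)$ is $x_d=L'\theta_d/2\pi$. For fixed $L'$, this zero increases with $d$. We must show that $T(a,b)$ has the sign of $x_d-x$ unless $x-x_d=O(\beta')$.

Suppose first that $d\le0$, so that $\beta'=\beta$. The positive zero of $\Phi_\infty''$ is $\log(2+\sqrt3)$. Hence $x_d<2$ if $L_0$ is large. For $d>-d^*$, the claim follows from the last application of Lemma \ref{lem:rotate} and from \eqref{eq:neg}. For $d\le-d^*$, all entries under consideration are negative. In that case $x_d\ll1/|d|$ by \eqref{eq:Phi}, so $x\ge\beta|d|/2>x_d$ if $K_2$ is large.

Now let $d\ge1$. For $0<x<L'$ we have
\begin{equation}\label{eq:Y}
Y_d(x)=\sum_{r\ge1}(-1)^{r-1}r^2\Big((d-r)\sum_{k\ge0}e^{-r(kL'+x)}-(d+r)\sum_{k\ge1}e^{-r(kL'-x)}\Big).
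\end{equation}
Write $x=(1-\gamma)L'+y$. For $|y|\le2$ this gives
\[
e^{\gamma L'}Y_d=O(de^{-L'/3})+\begin{cases}4e^{-2y}-2e^y,&d=1,\\(d-1)e^{-y}-(d+1)e^y,&d\ge2,\end{cases}
\]
with the same error for the derivative. For large $L_0$, the derivative of $e^{\gamma L'}Y_d$ is therefore at most $-cd$ on $|y|\le2$. The zero $x_d$ corresponds to some $y_d\in(-1,1)$. If $d\ge2$, then $\Phi_{L'}'(L'/2)=0$ shows that $e^{\gamma L'}Y_d=O(1)$ at $y=0$. Hence $y_d\ll1/d$.

Let $d^{**}:=\lceil K_3/\sqrt{\beta'}\rceil$, where $K_3$ is a large constant. Put $n':=n-\gamma M\ge K$ and $W:=c_2\omega_2(n')$. We claim that
\begin{equation}\label{eq:claim}
T(a,b)=W\big(e^{\gamma L'}Y_d(x)+O(d\beta')\big)\qquad(|y|\le2,\ 1\le d\le d^{**}).
\end{equation}

The entry $T(a,b)$ is the sum of $N(m,n)-C(m',n)$ over the pairs $(m,m')=(kM+a,kM+b)$ with $k\ge0$, and $(kM-a,kM-b)$ with $k\ge1$. By \eqref{eq:gen},
\[
N(m,n)-C(m',n)=\sum_{r\ge1}(-1)^{r-1}\big\langle q^{rm+r(r-1)/2}(1-q^r)(q^{r^2}-q^{r(m'-m)})\big\rangle.
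\]
Divide the $r$th polynomial by $(1-q)^2$. The coefficients of the quotient have one sign, and their sum is $r^2(m'-m-r)$. They are symmetric about the exponent $r(m+m')/2+r^2-1$ and lie within $r(d+r)$ of it. Every exponent $i$ that occurs is at least $r\min(m,m')$. So the $r$th term is $(-1)^{r-1}r^2(m'-m-r)$ times a weighted mean of the numbers $p_2(n-i)$.

Put $z_0:=\beta'r\min(m,m')-\gamma L'$. Every nonzero term has $z_0\ge-5$; for $d=1$ this uses the vanishing of the term with $r=1$ and $k=0$. For $z:=\beta'i-\gamma L'\ge-5$ we have
\[
p_2(n-i)=W\big(e^{-z}+O(\beta'e^{-z/4})\big).
\]
This follows from \eqref{eq:pk} when $z\le(n')^{1/8}$, and from \eqref{eq:decay} otherwise. We expand $e^{-z}$ to first order about $i=r(m+m')/2$. By the symmetry and the bound $(\beta'd)^2\ll\beta'$, the weighted mean equals
\[
W\big(e^{\gamma L'-r\beta'(m+m')/2}+O(\beta'r^4e^{-z_0/4})\big).
\]
The main terms add up to $We^{\gamma L'}$ times \eqref{eq:Y}. Since $\min(m,m')\ge(k+1)M/4$, the sum of $r^7e^{-z_0/4}$ over the nonzero terms is $O(1)$. This proves \eqref{eq:claim}.

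For $d\le d^{**}$, formula \eqref{eq:claim} and the bound on the derivative give the theorem when $|y|\le2$. The diagonal has entries with $-2\le y\le-3/2$, and they are positive. For $d=1$ it has entries with $3/2\le y\le2$, and they are negative. For $d\ge2$ it has no entries with $y>0$. Theorem \ref{thm:main}(iii) now gives the signs of all remaining entries.

On the diagonal $d=d^{**}$, every entry has $y\le-\beta'd/2\le-K_3\sqrt{\beta'}/2$, whereas $y_d\ll\sqrt{\beta'}/K_3$. Taking first $K_3$ and then $K$ large, we find that all these entries are positive. For $d>d^{**}$, all entries are then positive by Theorem \ref{thm:main}(i), and they satisfy $x<x_{d^{**}}<x_d$. This completes the proof.
\end{proof}

\section{On the excluded cases}\label{sec:sharp}

For small even moduli the signs alternate, as they do in Theorem \ref{thm:mort}.

\begin{proposition}\label{prop:even}
Let $M\le12$ be even. For large $n$ we have $\sgn T(a,a)=(-1)^{n+a+1}$.
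\end{proposition}

\begin{proof}
The numbers $F_3(1/2)$ and $F_3(1/4)$ are the coefficients of the third order mock theta functions $f(q)$ and $\phi(q)$. Dragonette \cite{Dr} proved that $F_3(1/2)\sim(-1)^{n+1}e^{X/2}/(2\sqrt\nu)$. The identity $2\phi(-q)-f(q)=(q)_\infty\prod_{i\ge1}(1+q^i)^{-2}$, proved in \cite{Wa}, says that $F_+(1/2)=2(-1)^nF_3(1/4)$. By Proposition \ref{prop:F} this is $O(X^2e^{13X/36})$. Hence
\begin{equation}\label{eq:parity}
F_-(1/2)\sim-2F_1(1/2)\sim(-1)^{n+1}e^{X/2}/\sqrt\nu.
\end{equation}
We have
\[
M\,T(a,a)=(-1)^aF_-(1/2)+2\sum_{1\le j<M/2}F_-(j/M)\cos\frac{2\pi aj}M.
\]
By Proposition \ref{prop:F}, every term of the sum is $o(e^{X/2}/\sqrt\nu)$ unless $j/M=1/12$. In that case $2F_-(1/12)\sim(\sqrt3-1)e^{X/2}/\sqrt\nu$, and $\sqrt3-1<1$.
\end{proof}

So Theorem \ref{thm:main}(ii) fails infinitely often for even $M\le12$. For $M=5$ and $7$ the whole table vanishes on Ramanujan's progressions \cite{ASD,AG}. For $M=9$ one has $N(4,9;3n)=C(4,9;3n)$; see \cite[(1.25)]{AtG}. For $M=3$ and large $n$ one has $N(0,3;3n)<p(3n)/3<C(0,3;3n)$, by \cite{Br} and \cite{Ka}.

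The crank half of (i) fails for $M=11$ on the progression $11n+6$ \cite{AG}. It fails for $M=14$ because $\lambda_1=\sqrt{40}/14<1/2$. By Proposition \ref{prop:F} and \eqref{eq:parity}, the alternating term $j=7$ then dominates the crank deviation.

Finally, let $M\ge\frac32n+4$, and let $a$ be $\lfloor n/2\rfloor$ or $\lfloor n/2\rfloor+1$. Then \eqref{eq:gen} gives $N(a,M;n)=p_1(n-a-1)=C(a+1,M;n)$. Two consecutive entries of the diagonal $b=a+1$ vanish, so the constant $\frac23$ in (iii) cannot be lowered.

\section{Proof of Theorem \ref{thm:table}}

By \eqref{eq:fourier} and Proposition \ref{prop:ratio},
\begin{equation}\label{eq:cos}
\frac{M\,T(a,b)}{2\Gamma_3}=\cos\frac{2\pi a}M-e^{-\kappa}\cos\frac{2\pi b}M+O(ME).
\end{equation}
For fixed $M$ we have $\kappa\to\infty$ and $E\to0$ as $n\to\infty$. This gives the first line of \eqref{eq:table}.

Suppose that $4a=M$, so that $M\ge16$. The term $j=1$ drops out of the rank deviation. The other $F_3(j/M)$ are $O(X^2e^{X\max(1-12/M,\,1/2)})$. Since $\lambda_1-\max(1-12/M,1/2)\gg1/M$, we get
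\begin{equation}\label{eq:mid}
\frac{M\,T(M/4,b)}{2\Gamma_1}=-\cos\frac{2\pi b}M+O(ME).
\end{equation}
This gives the second line. The third line is part of Theorem \ref{thm:main}(ii). The fourth follows from \eqref{eq:half} and Proposition \ref{prop:even}.

Now let $M$ be large. Let $n^*$ be the real value of $n$ at which $\kappa=\log\mu_M$, that is,
\[
n^*=\frac1{24}+\frac3{2\pi^2}\Big(\frac{\log\mu_M}{\lambda_3-\lambda_1}\Big)^2.
\]
We have $\lambda_3-\lambda_1\sim12/M^2$ and $\mu_M\asymp M$, so $n^*\sim M^4\log^2M/(96\pi^2)$. Let $n\ge n^*-2$. Then $M^2\ll X$ and $\rho\gg\sqrt X$, so $E\ll X^{-10}$. Every nonzero cosine in \eqref{eq:cos} and \eqref{eq:mid} has absolute value $\gg1/M$. Hence the second and third lines of \eqref{eq:table} hold for all such $n$.

Taking $a$ next to $M/4$, and $b=0$ or $b=\lfloor M/2\rfloor$, one finds
\[
\max_{4a\ne M}\ \max_b\ \frac{\cos(2\pi b/M)}{\cos(2\pi a/M)}=\mu_M.
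\]
Divide \eqref{eq:cos} by $\cos(2\pi a/M)$. The minimum of the quotient over all entries with $4a\ne M$ is
\[
1-\mu_Me^{-\kappa}+O(M^2E).
\]
If $|n-n^*|\ge1/2$, then $|\kappa-\log\mu_M|\gg M^{-2}X^{-1}\gg X^{-2}$, so this minimum has the sign of $n-n^*$. The first line of \eqref{eq:table} therefore holds for $n\ge n^*+\frac12$ and fails for $n^*-2\le n\le n^*-\frac12$. Hence $n(M)=n^*+O(1)$. \qed

\section{On inequalities valid for every $n$}

We use the theorem of Chen, Ji and Zang \cite{CJZ} that
\begin{equation}\label{eq:CJZ}
\sum_{|i|\le m}N(i,n)\ge\sum_{|i|\le m}C(i,n)\qquad(m\ge0,\ n\ge2).
\end{equation}
By \eqref{eq:gen} we also have
\begin{equation}\label{eq:edge}
C(i,n)-N(i,n)=p_2(n-i)\qquad(2i\ge n).
\end{equation}
The number $p_1(k)$ counts the partitions of $k$ without ones. So $p_1(0)=1$, $p_1(1)=0$ and $1=p_1(2)\le p_1(3)\le\cdots$. In particular $p_2(k)\ge0$ for $k\ne1$.

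\begin{proof}[Proof of Corollary \ref{cor:alln}]
Let $K\ge5$ be as in Theorem \ref{thm:main}, and put $M_0:=6K$.

For (a), let $S:=\sum_{|a|\le m}T(|a|,|a|)$. Suppose that $n\ge M/2+K$. The differences $N(a,M;n)-C(a,M;n)$ sum to zero over all residues. By Theorem \ref{thm:main}(iii), either all terms of $S$ are nonnegative or all omitted terms are negative. Hence $S\ge0$. If $n<M-m$, then $S\ge0$ is \eqref{eq:CJZ}. In the remaining case $M-m\le n<M/2+K$, so that $2m>n$ and $n<M$. Summing \eqref{eq:edge} over the omitted residues gives
\[
S=2\sum_{i=m+1}^{M-m-1}p_2(n-i)=2\big(p_1(n-m-1)-p_1(n-M+m)\big).
\]
This is negative only if $n-m-1=1$ and $n-M+m=0$, which is the stated exception.

For (b), Theorem \ref{thm:main}(ii) covers $n\ge a+K$. Otherwise $n<2a$, and \eqref{eq:edge} gives
\[
C(a,M;n)-N(a,M;n)=p_2(n-a)+p_2(n-M+a).
\]
This is nonnegative unless $n=a+1$ or $n=M-a+1$.
\end{proof}

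\end{document}
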